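# The symmetric signature of quotient singularities

Claude

*Autonomous unpublished manuscript*

## Introduction

Among the numerical invariants of a singularity in prime characteristic, the *F-signature* $s(R)$ of Huneke and Leuschke [HL02] has a particularly clear meaning. It is positive exactly for strongly F-regular rings [AL03]. For the quotient by a small finite group $G$ of order prime to the characteristic it equals $1/|G|$ [WY04].

Brenner and Caminata [Cam16, BC17] proposed an analogue that makes sense in every characteristic. Let $(R,\mathfrak m,k)$ be a Noetherian local domain of dimension $d$. Put $\mathscr S^q=\operatorname{Sym}^q_R(\operatorname{Syz}^d_R(k))^{**}$, and let $a_q$ be the largest rank of a free summand of $\mathscr S^q$.

**Definition.** When the following limit exists, it is the *symmetric signature* of $R$:
$$s_\sigma(R)=\lim_{N\to\infty}\frac{\sum_{q=0}^N a_q}{\sum_{q=0}^N\operatorname{rank}\mathscr S^q}.$$

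The main theorem of [Cam16] is the formula $s_\sigma(k[\![u,v]\!]^G)=1/|G|$ for Kleinian singularities and, jointly with Katthän [CK16], for cyclic ones, when $|G|$ is invertible in $k$. The differential variant of the invariant was later computed for quotient singularities of any dimension [BC19]. To our knowledge the other quotient singularities have not been treated in the literature for $s_\sigma$ itself.

We compute $s_\sigma$ for all linear quotient singularities, in every dimension and characteristic. The formula $1/|G|$ already fails for surfaces.

**Theorem A.** *Let $k$ be algebraically closed, let $G\subset \mathrm{GL}_2$ be a small finite linearly reductive subgroup scheme, and let $R=k[\![u,v]\!]^G$. If $G$ is not cyclic, let $\mu_{2m}$ be its group of scalars and put $\overline G=G/\mu_{2m}$.*

1. *If $G$ is cyclic or $2m>|\overline G|$, then $s_\sigma(R)=1/|G^{\mathrm{ab}}|$.*
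2. *If $2m<|\overline G|$ and $\overline G$ is $A_4$, $S_4$ or $A_5$, then $s_\sigma(R)=1/|G|$.*
3. *If $2m<|\overline G|$ and $\overline G$ is dihedral of order $2n$, then*
$$s_\sigma(R)=\frac{\gcd(2n,j)}{|G|},\qquad\text{where } j\equiv n \pmod m,\quad 1\le j\le m.$$

These cases are exhaustive. In prime characteristic they cover all F-regular surface singularities over $k$, as well as the modular linear actions (Remark 2.5). In the other dimensions no hypothesis on the singularity is needed.

**Theorem B.** *Let $R$ be a Noetherian local domain of dimension $d\ne2$ which is not regular. Then $s_\sigma(R)=0$. More precisely, the $N$-th quotient in the definition is at most $r/(N+r)$, where $r=\operatorname{rank}\operatorname{Syz}^d_R(k)$.*

Here $R$ need not be normal or Cohen–Macaulay, and it need not contain a field.

We then prove two converses. The first completes the Kleinian theorem to all double points, including those in small characteristic.

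**Theorem C.** *Let $R$ be a complete normal surface singularity of multiplicity two over an algebraically closed field. If $R$ is the quotient by a finite linearly reductive $G\subset\mathrm{SL}_2$, then $s_\sigma(R)=1/|G|$. Otherwise $s_\sigma(R)=0$. In particular $s_\sigma(R)=s(R)$ in every prime characteristic.*

**Theorem D.** *Let $R$ be a complete normal local domain with algebraically closed residue field of characteristic zero. Then $s_\sigma(R)>1/12$ if and only if $R$ is one of the following:*

1. *a regular ring;*
2. *a two-dimensional quotient singularity by a small group of order at most $11$, in which case $s_\sigma(R)=1/|G|$;*
3. *the completed cone over a smooth plane cubic, in which case $s_\sigma(R)=1/8$.*

For the cubic cone, [Cam16, Chapter 5] gives the bound $1/2$ and expects the value $0$. The threshold $1/12$ is where the formula $1/|G|$ first fails: the group $\mu_3\times Q_8$ has order $24$ and gives $s_\sigma=1/12$. We do not classify all surface singularities of smaller signature. In particular, wild non-linear quotients of dimension two are covered only when they are double points or have reduced fundamental cycle and are rational.

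### Summary of the paper

Section 1 recalls the Auslander correspondence and the small subgroups of $\mathrm{GL}_2$. In Section 2 we find the kernel of the representation attached to $\operatorname{Syz}^2_R(k)$, which proves Theorem A. In Section 3 we show that many free summands force the syzygy module to become trivial on a finite cover, and that this is impossible for a singular ring of dimension at least three. Theorems C and D are proved in Section 4.

### Notation

Throughout, $M=\operatorname{Syz}^d_R(k)$, $r=\operatorname{rank}M$, and $U=U_R$ is the punctured spectrum. The module $M$ is a vector bundle on $U$.

Outside Section 3 the field $k$ is algebraically closed, and a *surface singularity* is a two-dimensional complete normal local $k$-domain with residue field $k$. We write $S=k[\![u,v]\!]$. The order $|G|$ of a finite group scheme is its length, and $G\subset\mathrm{GL}_2$ is *small* if it acts freely on $U_S$. The quaternion, binary octahedral and binary icosahedral groups are $Q_8$, $BO$ and $BI$.

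## 1. Preliminaries

### 1.1. The Auslander correspondence

Let a finite linearly reductive group scheme $G$ act on a surface singularity $T$, preserving $\mathfrak m_T$ and freely on $U_T$. Put $R=T^G$, and put $\mathscr A(V)=(T\otimes_kV)^G$ for a representation $V$.

Descent along the torsor $U_T\to U$ gives
$$\operatorname{Sym}^q(\mathscr A(V))^{**}\cong\mathscr A(\operatorname{Sym}^qV),\qquad \operatorname{Hom}_R(\mathscr A(V),\mathscr A(W))=\mathscr A(\operatorname{Hom}_k(V,W)).$$
Reducing the second formula modulo $\mathfrak m_T$ shows that $\mathscr A$ takes distinct irreducible representations to distinct indecomposable modules. Compare [Cam16, Theorems 3.4.18 and 4.1.8].

**Lemma 1.1.** *Suppose that $M\cong\mathscr A(V)$, and let $K$ be the kernel of $G\to\mathrm{GL}(V)$. Then $s_\sigma(R)=1/|G/K|$.*

*Proof:* We use the counting argument of [BC19, Theorem 2.8]. Put $H=G/K$ and $A=\operatorname{Sym}V$, so that $a_q=\dim A_q^H$.

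The identity component of $H$ is diagonalizable, so it acts freely on the open set of $\operatorname{Spec}A$ where its eigencoordinates are non-zero. After removing the fixed spaces of the non-trivial points of $H(k)$, we see that $H$ acts generically freely. Thus $A$ is a finite graded $A^H$-module of rank $|H|$. The ratio of the cumulative Hilbert functions of $A^H$ and $A$ therefore tends to $1/|H|$. □

For $T=S$ the lemma always applies. The syzygy module over $S$ of a minimal generating set of $\mathfrak m$ is free. By linear reductivity it is $S\otimes V$, where $V$ is its reduction modulo $(u,v)$, and its module of invariants is $M$.

### 1.2. Small subgroups of $\mathrm{GL}_2$

We use Brieskorn's classification [Bri68], extended to linearly reductive group schemes by Liedtke, Martin and Matsumoto [LMM, Theorem 3.4, Proposition 7.1 and Section 11].

The ring $R=S^G$ is a rational singularity, and $\mathscr A$ identifies the character group of $G$ with $\operatorname{Cl}(R)$. In prime characteristic these rings are exactly the F-regular surface singularities, the Gorenstein ones correspond to $G\subset \mathrm{SL}_2$, and $s(R)=1/|G|$.

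If $G$ is cyclic, the minimal resolution graph is a chain. Otherwise $\operatorname{char}k\neq2$, and the graph has a central curve of self-intersection $-b\le-2$ and three arms. Read outwards, the arms are the Hirzebruch–Jung continued fractions of numbers $n_i/q_i$, and
$$b-\sum_{i=1}^3\frac{q_i}{n_i}=\frac{2m}{|\overline G|}.\tag{1.1}$$
The possibilities are as follows.

| $\overline G$ | $(n_1,n_2,n_3)$ | $m$ is prime to | structure of $G$ | order of $G^{\rm ab}$ |
|---|---|---|---|---|
| dihedral | $(2,2,n)$ | $n$ | see below | $4m$ |
| $A_4$ | $(2,3,3)$ | $2$ | $[G,G]=Q_8$ | $3m$ |
| $S_4$ | $(2,3,4)$ | $6$ | $\mu_m\times BO$ | $2m$ |
| $A_5$ | $(2,3,5)$ | $30$ | $\mu_m\times BI$ | $m$ |

In the last three rows $|\overline G|$ is invertible in $k$. In the first row $G$ is generated by
$$\Lambda=\{\operatorname{diag}(\lambda,\lambda^{-1}):\lambda\in\mu_{2n}\},\qquad \mu_{2m},\qquad \begin{pmatrix}0&c\\c&0\end{pmatrix}\ \text{ with }c^{2m}=-1.\tag{1.2}$$

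Since $\sum1/n_i>1$, we have $1<\sum q_i/n_i<2$. So (1.1) gives $2m<|\overline G|$ if $b=2$, and $2m>|\overline G|$ if $b\ge3$.

## 2. Symmetric signature of two-dimensional quotient singularities

By Lemma 1.1 we have to find the kernel $K$. We read it from the resolution graph, except in the dihedral case with $b=2$, where we write down the syzygies.

### 2.1. The second syzygy of the residue field

Let $R$ be a non-regular rational surface singularity with minimal resolution $Y$ and exceptional curves $E_i$. Let $Z=\sum z_iE_i$ be the fundamental cycle, and put $b_i=-E_i^2$ and $c_i=-Z\cdot E_i\ge0$. We need three classical results.

- One has $\mathfrak m\mathscr O_Y=\mathscr O_Y(-Z)$, and the embedding dimension is $1-Z^2$ [Art66].
- Line bundles on $Y$ correspond bijectively to their multidegrees on the $E_i$ [Lip69]. Hence $\operatorname{Cl}(R)$ is the finite group with generators $e_i$, dual to the $E_i$, and relations
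$$b_ie_i=\sum_{l\text{ adjacent to }i}e_l.\tag{2.1}$$
- There are bundles $\mathscr M_i$ on $Y$ of rank $z_i$ with $c_1(\mathscr M_i)\cdot E_l=\delta_{il}$, such that $M_i=\Gamma(U,\mathscr M_i)$ is indecomposable. Every globally generated bundle $\mathscr Q$ with $H^1(Y,\mathscr Q^\vee)=0$ is a direct sum of copies of these and of $\mathscr O_Y$. See Wunram [Wun88] and, for arbitrary characteristic, [VdB04, Section 3.5].

The following computation is the one made for syzygies of reflexive modules in [Wun88] and [IW11, Section 3].

**Lemma 2.1.** *One has $M^*\cong\bigoplus_iM_i^{\oplus c_i}$.*

*Proof:* Minimal generators of $\mathfrak m$ give an exact sequence
$$0\to\mathscr K\to\mathscr O_Y^{r+1}\to\mathscr O_Y(-Z)\to0.$$
The last map is surjective on global sections and $H^1(\mathscr O_Y)=0$, so $H^1(\mathscr K)=0$. The bundle $\mathscr K^\vee$ is globally generated. It has degree $c_i$ on $E_i$ and rank $-Z^2=\sum c_iz_i$. Hence $\mathscr K^\vee\cong\bigoplus\mathscr M_i^{\oplus c_i}$, and we restrict to $U$. □

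**Theorem 2.2.** *If $R$ is a rational surface singularity with reduced fundamental cycle, then $s_\sigma(R)=1/|\operatorname{Cl}(R)|$.*

*Proof:* By Lemma 2.1, $M=L_1\oplus\dots\oplus L_r$ with each $L_i$ reflexive of rank one. At an end of the resolution tree we have $c_i\ge b_i-1>0$. The classes $e_i$ of the ends generate $\operatorname{Cl}(R)$: after rooting the tree, (2.1) expresses the parent of a vertex through that vertex and its children. So the map
$$\mathbb Z^r\to\operatorname{Cl}(R),\qquad\nu\mapsto\sum\nu_i[L_i]$$
is surjective.

The module $\mathscr S^q$ is the sum of the rank one reflexive modules with these classes, for $\nu\in\mathbb N^r$ and $|\nu|=q$. Thus $\sum_{q\le N}a_q$ counts the points of a lattice of index $|\operatorname{Cl}(R)|$ in the $N$-th dilate of the standard simplex. The limit follows. □

If $G$ is cyclic or $b\geq3$, then $(\sum E_i)\cdot E_l\le0$ for all $l$, so $Z$ is reduced. This proves part 1 of Theorem A.

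### 2.2. The dihedral groups

**Proposition 2.3.** *Let $G$ be as in (1.2) with $m<n$, and let $j\equiv n\pmod m$ with $1\le j\le m$. Then $K$ is the subgroup scheme of $\Lambda$ of order $\gcd(2n,j)$.*

*Proof:* Put $t=uv$, $x=u^{2n}$ and $y=v^{2n}$, so that $xy=t^{2n}$. The ring $S^\Lambda$ has the topological basis $t^a$, $t^a(x^i\pm y^i)$ with $a\ge0$ and $i\ge1$. The character $\chi$ of $t$ has order $2m$ and kernel $\Lambda$. By (1.2), the elements $x^i+y^i$ and $x^i-y^i$ have characters $\chi^{in}$ and $\chi^{in+m}$.

Let $\alpha_i\in\{0,\dots,m-1\}$ be the residue of $-in$ modulo $m$. For a unique sign $\varepsilon_i$ the elements
$$g_i=t^{\alpha_i}(x^i+\varepsilon_iy^i),\qquad h_i=t^{\alpha_i+m}(x^i-\varepsilon_iy^i)$$
are invariant. Together with $t^{2m}$ they generate $\mathfrak m$. The numbers $\alpha_1,\dots,\alpha_m$ are a permutation of $0,\dots,m-1$, with $\alpha_1=m-j$ and $\alpha_m=0$.

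For $l>i$ and either sign $\varepsilon$ we have
$$x^l+\varepsilon y^l\equiv(x^{l-i}+\varepsilon\varepsilon_iy^{l-i})(x^i+\varepsilon_iy^i)\pmod{t^{2n}S^\Lambda}.\tag{2.2}$$
Let $1=i_1<\dots<i_s=m$ be the indices $i$ at which $\alpha_i$ is smaller than all its predecessors. Since $n>m$, (2.2) shows that $\mathfrak mS$ is generated by the $s+2$ elements
$$t^{2m},\ h_1,\ g_{i_1},\dots,g_{i_s}.\tag{2.3}$$
They also generate $\mathfrak m$, because $R$ is a direct summand of $S$. They satisfy the $s+1$ relations
$$\begin{aligned}
\sigma_+:&\quad v^jt^m\,g_1+v^j\,h_1-2u^{2n-j}\,t^{2m}=0,\\
\sigma_-:&\quad u^jt^m\,g_1-u^j\,h_1-2\varepsilon_1v^{2n-j}\,t^{2m}=0,\\
\sigma_\nu:&\quad t^{\alpha_{i_{\nu-1}}-\alpha_{i_\nu}}\,g_{i_\nu}-A_\nu\,g_{i_{\nu-1}}-B_\nu\,t^{2m}=0\qquad(2\le\nu\le s).
\end{aligned}$$
The last ones come from (2.2), and $A_\nu,B_\nu$ are non-units of $S^\Lambda$.

Omit the coefficients of $t^{2m}$. The remaining square matrix is block triangular, with determinant
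$$\pm2t^{m+j}\cdot t^{\alpha_1}=\pm2t^{2m}.$$
By the Hilbert–Burch theorem, the same minor formed from a basis of the syzygy module over $S$ is a unit times $t^{2m}$. So our relations are a basis. All their coefficients are non-units, so (2.3) is a minimal generating set, and the relations give a basis of $V$.

The group $\Lambda$ fixes each $\sigma_\nu$ and acts on $\sigma_\pm$ with weights $\mp j$. Hence $K\cap\Lambda$ has order $\gcd(2n,j)$. It remains to show that $K\subset\Lambda$.

If $m>1$, then $\alpha_{i_{s-1}}=1$. Taking the coefficient of $g_m$ maps the syzygy module equivariantly onto $tS$. So $\chi$ is a quotient of $V$, and $K\subset\ker\chi=\Lambda$.

If $m=1$, then $j=1$, and the coefficient of $h_1$ maps the syzygy module onto $(u,v)$. So $V$ has the faithful quotient $(u,v)/(u,v)^2$, and $K$ is trivial. □

### 2.3. The tetrahedral, octahedral and icosahedral groups

**Proposition 2.4.** *If $\overline G$ is $A_4$, $S_4$ or $A_5$ and $b=2$, then $K$ is trivial.*

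*Proof:* The case $m=1$ is [Cam16, Corollary 4.3.6]. By (1.1) there are twelve other cases. The first arm is always $[2]$. The table gives the coefficients of $Z$ on the centre and on the three arms, read outwards. They are obtained by starting from $\sum E_i$ and repeatedly adding a curve that meets the cycle positively. Boldface marks the curves with $c_i>0$.

| $\overline G$ | $m$ | second arm | third arm | coefficients of $Z$ |
|---|---|---|---|---|
| $A_4$ | 3 | [3] | [2,2] | 2; 1; **1**; **2**, 1 |
| $A_4$ | 5 | [3] | [3] | **2**; 1; **1**; **1** |
| $S_4$ | 5 | [3] | [2,2,2] | 2; 1; **1**; 2, **2**, 1 |
| $S_4$ | 7 | [2,2] | [4] | 2; 1; **2**, 1; **1** |
| $S_4$ | 11 | [3] | [4] | **2**; 1; **1**; **1** |
| $A_5$ | 7 | [2,2] | [2,3] | 3; **2**; 2, 1; 2, **1** |
| $A_5$ | 11 | [3] | [2,2,2,2] | 2; 1; **1**; 2, 2, **2**, 1 |
| $A_5$ | 13 | [2,2] | [3,2] | 2; 1; **2**, 1; 1, **1** |
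| $A_5$ | 17 | [3] | [2,3] | 2; 1; **1**; **2**, **1** |
| $A_5$ | 19 | [2,2] | [5] | 2; 1; **2**, 1; **1** |
| $A_5$ | 23 | [3] | [3,2] | **2**; 1; **1**; 1, **1** |
| $A_5$ | 29 | [3] | [5] | **2**; 1; **1**; **1** |

In every row the second or third arm ends in a bold $1$. By Lemma 2.1, $V^*$ contains the corresponding character $\chi$. By (2.1), killing its class kills the classes on that arm and at the centre. What remains is generated by the ends $f_1,f_l$ of the other two arms, subject to
$$2f_1=n_lf_l=f_1+q_lf_l=0.$$
Thus $\chi$ generates a subgroup of index $\gcd(2,n_l)$ in the character group. It follows that $K\subset\ker\chi\subset\Gamma$, where $\Gamma$ is $Q_8$, $BO$ or $BI$ respectively. Every non-trivial normal subgroup of $\Gamma$ contains $-1$, so it suffices to prove that $-1\notin K$.

Every row also has a bold $2$, at a curve $E_i$. It gives an irreducible two-dimensional summand $\rho$ of $V^*$ with determinant $e_i$. Suppose that $\rho$ factors through $G/\{\pm1\}$.

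In the tetrahedral case this quotient has the normal diagonalizable subgroup $\mu_m\times(\mathbb Z/2)^2$ of index three, so its irreducible representations have dimension $1$ or $3$. In the icosahedral case it is $\mu_m\times A_5$, which has no irreducible representation of dimension two either.

In the octahedral case, $\det\rho$ restricts to the sign character of $S_4$, so $e_i\notin2\operatorname{Cl}(R)$. But in all three rows $E_i$ is adjacent to an end curve $E_l$ with $b_l=2$, and (2.1) gives $e_i=2e_l$. Each case is therefore impossible. □

Propositions 2.3 and 2.4, together with Lemma 1.1, complete the proof of Theorem A.

**Remark 2.5.** Let $G\subset\mathrm{GL}_2(k)$ be any finite group, with $\operatorname{char}k=p>0$. The subgroup $P$ generated by its pseudo-reflections contains all elements of $p$-power order, since these are transvections. In dimension two the ring $S^P$ is regular (see [KM97]). The group $G/P$ has order prime to $p$, so its action on $S^P$ can be linearized. Hence $S^G$ is also the quotient by a small group of order prime to $p$, and Theorem A computes its signature.

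## 3. Symmetric signature in higher dimension

In this section the residue field and the characteristic are arbitrary.

### 3.1. Free summands and finite covers

The next proof uses the weight argument behind the Hilbert–Mumford criterion. We also use Seshadri's theorem [Ses77, Theorem 3] in the following form. Let $\mathrm{GL}_r$ act linearly on an affine space over a complete Noetherian local domain, and let $\operatorname{Spec}C$ be a stable closed subscheme. Then $\operatorname{Spec}C\to\operatorname{Spec}C^{\mathrm{GL}_r}$ is surjective, and two geometric points have the same image exactly when their orbit closures meet.

**Proposition 3.1.** *Let $R$ be a complete normal local domain of dimension $d\ge2$, and let $\mathscr E$ be a vector bundle of rank $r\ge1$ on $U$. Suppose that $\operatorname{Sym}^q\mathscr E$ has a trivial summand of rank $a_q$, and that for some $N$*
$$\sum_{q=0}^Na_q>\binom{N+r-1}{r-1}.\tag{3.1}$$
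*Then $\mathscr E$ becomes trivial on $U_T$ for some finite extension $R\subset T$ of normal local domains.*

*Proof:* Let $X$ be the affine $R$-scheme whose $A$-points are the tuples of linear maps
$$A^{a_q}\xrightarrow{\ \alpha_q\ }\operatorname{Sym}^q(A^r)\xrightarrow{\ \beta_q\ }A^{a_q},\qquad\beta_q\alpha_q=\mathrm{id}\qquad(0\le q\le N).$$
It carries a natural action of $\mathrm{GL}_r$.

*Claim. Let $O$ be a discrete valuation ring with fraction field $L$. If $w,w'\in X(O)$ and $g\in\mathrm{GL}_r(L)$ satisfy $gw=w'$, then $g\in\mathrm{GL}_r(O)$.*

By the Smith normal form we may assume that $g=\operatorname{diag}(\pi^{\lambda_1},\dots,\pi^{\lambda_r})$, with $\pi$ a uniformizer. Write $w=(\alpha_q,\beta_q)$ in the monomial bases, indexed by $\nu\in\mathbb N^r$. As $gw$ is integral, the rows of $\alpha_q$ with $\lambda\cdot\nu<0$ and the columns of $\beta_q$ with $\lambda\cdot\nu>0$ vanish modulo $\pi$. So $\sum a_q$ is at most the number of $\nu$ with $|\nu|\le N$ and $\lambda\cdot\nu=0$. If $\lambda\neq0$, then such a $\nu$ is determined by a fixed set of $r-1$ of its coordinates, which contradicts (3.1). This proves the claim.

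By the valuative criterion, the action is proper. In particular, geometric orbits are closed and have dimension $r^2$.

Let $P\to U$ be the frame bundle of $\mathscr E$. The given summands define an equivariant map $P\to X$. Let $X'=\operatorname{Spec}C$ be its scheme-theoretic image. Then $C\subset\Gamma(P,\mathscr O_P)$ is a domain of finite type over $R$, and
$$C^{\mathrm{GL}_r}=\Gamma(U,\mathscr O_U)=R.$$
By Seshadri's theorem, each geometric fibre of $X'\to\operatorname{Spec}R$ is a single orbit.

Choose a closed point $z$ of the closed fibre. The dimension formula gives $\dim\mathscr O_{X',z}=d+r^2$. Divide $\widehat{\mathscr O}_{X',z}$ by $r^2$ elements that are parameters modulo $\mathfrak m$. The quotient is finite over $R$ and has dimension at least $d$. Dividing by a suitable minimal prime, we obtain a finite extension domain $R'$ of $R$ and a point $w\in X'(R')$.

The geometric generic fibre is one orbit. So over a finite extension $L$ of the fraction field of $R'$ there is a frame of $\mathscr E\otimes L$ that maps to $w$. Let $T$ be the integral closure of $R$ in $L$, which is local and finite over $R$. At a height one prime of $T$, compare this frame with a local basis of $\mathscr E$. The claim shows that the frame is itself a local basis. Since $T$ is normal, it is a basis on all of $U_T$. □

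### 3.2. Proof of Theorem B

We have $\sum_{q\le N}\operatorname{rank}\mathscr S^q=\binom{N+r}{r}$, and
$$\binom{N+r-1}{r-1}\Big/\binom{N+r}{r}=\frac r{N+r}.$$
So it suffices to show that (3.1) implies that $R$ is regular. There is nothing to prove if $d=0$.

If $d=1$, then $r=1$ and $\mathscr S^q\cong(\mathfrak m^q)^{**}$. For $q\geq1$ this is a module over $\mathfrak m:\mathfrak m$, which is strictly larger than $R$ when $R$ is singular. In that case $a_q=0$ for $q\ge1$, and (3.1) fails.

Let $d\ge3$ and assume (3.1). We detect regularity by Tor against a big Cohen–Macaulay module, an idea familiar from the study of $R^+$ (see [BIM19]).

Pull $M|_U$ back to the punctured spectrum of the normalization of a $d$-dimensional component of $\widehat R$. Trivial summands of symmetric powers are preserved. So Proposition 3.1 gives a local map $R\to T$ to a complete normal local domain of dimension $d$, such that $\mathfrak mT$ is $\mathfrak m_T$-primary and $M$ is trivial on $U_T$.

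Let $F_\bullet$ be the minimal free resolution of $k$ over $R$. Since $\Gamma(U_T,\mathscr O)=T$, the trivialization gives a complex
$$D_\bullet:\quad0\to T^r\to F_{d-1}\otimes T\to\dots\to F_0\otimes T\to0$$
which is split exact at every non-maximal prime.

Let $B$ be a big Cohen–Macaulay $T$-module. Such a module exists by the theorems of Hochster and André ([BH98, Section 8.4], [And18]), and we may take it complete [BH98, Section 8.5]. The complex $D_\bullet\otimes_TB$ has length $d$, its homology is supported at $\mathfrak m_T$, and $H^i_{\mathfrak m_T}(B)=0$ for $i<d$. By the acyclicity lemma it is exact in positive degrees.

As $d\geq3$, this complex agrees with $F_\bullet\otimes_RB$ in degrees $0,1,2$. Hence $\operatorname{Tor}_1^R(k,B)=0$. By the local flatness criterion, $B/\mathfrak m^iB$ is free over $R/\mathfrak m^i$ for all $i$. Thus $B$ is the completion of a non-zero free $R$-module, and so it is faithfully flat over $R$. Now
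$$M\otimes_RB=\ker(F_{d-1}\otimes B\to F_{d-2}\otimes B)\cong B^r$$
is flat over $R$. It follows that $\operatorname{Tor}^R_1(k,M)\otimes B=0$. So $M$ is free and $R$ is regular. □

## 4. Double points, cubic cones and large signature

Let $R$ be a non-regular surface singularity, and let $x_1,\dots,x_{r+1}$ be minimal generators of $\mathfrak m$. By Proposition 3.1, either $s_\sigma(R)=0$ or $M$ becomes trivial on a finite cover. In characteristic zero the second alternative can be made precise.

**Lemma 4.1.** *Suppose that $\operatorname{char}k=0$ and that $M$ becomes trivial on $U_{T'}$ for a finite normal extension domain $T'$ of $R$. Then there are a surface singularity $T$, a finite group $H$ acting on $T$ and freely on $U_T$ with $T^H=R$, and a faithful representation $V$, with the following properties.*

1. *The syzygy module of the $x_i$ over $T$ is $T\otimes V$. In particular $s_\sigma(R)=1/|H|$.*
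2. *The representation $\det V$ is trivial.*
3. *Let $\Phi$ be the $(r+1)\times r$ matrix whose columns are a basis of $V\subset T^{r+1}$. Its entries lie in $\mathfrak m_T$, and its rows $\varphi_i$ lie in $(T\otimes V^*)^H$. After multiplying the $x_i$ by a common unit, they are the signed maximal minors of $\Phi$.*

*Proof:* Enlarge $T'$ to a Galois extension of $R$. The syzygy module over $T'$ is free, so it has the form $T'\otimes V$ by Maschke's theorem and Nakayama's lemma. Let $H$ be the image of the Galois group in $\mathrm{GL}(V)$, and let $T$ be the invariant ring of the kernel. Taking invariants, we see that the syzygy module over $T$ is $T\otimes V$.

An inertia element at a point of $U_T$ acts trivially on the fibre of the pull-back of $M$, and hence on $V$. So $H$ acts freely on $U_T$, and Lemma 1.1 gives part 1.

The signed minors of $\Phi$ are $\epsilon x_i$, where $\epsilon$ is a unit on $U_T$ and thus in $T$. This unit transforms by $\det V$. Reducing modulo $\mathfrak m_T$ shows that $\det V$ is trivial, and then $\epsilon\in R$.

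The rows are invariant because the inclusion $V\subset T^{r+1}$ is equivariant. A unit entry would express some $x_i$ through the others over $T$. Averaging would give such an expression over $R$, contrary to minimality. □

### 4.1. Proof of Theorem C

If $R=S^G$ with $G\subset\mathrm{SL}_2$, then $G$ is cyclic or $m=1$, and Theorem A gives $s_\sigma(R)=1/|G|$. We show that $s_\sigma(R)=0$ for all other double points. The comparison with $s(R)$ then follows from Section 1.2 and [AL03].

The ring $R$ is a hypersurface. Write $\mathfrak m=(x,y,z)$ with $R/(x,y)$ of length two, so that $(x,y):z=\mathfrak m$. Projection to the last coordinate gives
$$0\to R\to M\to\mathfrak m\to0.$$
This is Auslander's fundamental sequence; compare [Cam16, Theorem 4.3.5]. On $U$ it is an extension of $\mathscr O$ by $\mathscr O$, whose class $\eta\in H^1(U,\mathscr O)=H^2_{\mathfrak m}(R)$ has annihilator $\mathfrak m$. So $\eta$ spans the socle.

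*Characteristic zero.* Unless $s_\sigma(R)=0$, we have $T$ and $H$ as in Lemma 4.1. Since $U_T\to U$ is étale, the trace identifies $T$ with $\operatorname{Hom}_R(T,R)$. Local duality then identifies $H^2_{\mathfrak m}(T)$ with $\operatorname{Hom}_R(T,H^2_{\mathfrak m}(R))$, and the image of $\eta$ is the map $t\mapsto\operatorname{Tr}(t)\eta$. Its annihilator is $\mathfrak m_T$.

On the other hand, the pulled-back extension is $0\to\mathscr O\to\mathscr O^2\to\mathscr O\to0$. So the same annihilator is the image of a map $T^2\to T$. Thus $T$ is regular, and $R$ is a Gorenstein quotient singularity.

*Characteristic $p$.* Suppose that $R$ is not F-regular. We claim that the Frobenius action satisfies $F\eta=c\eta$ for some $c\in k$. If $F$ is not injective on $H^2_{\mathfrak m}(R)$, its kernel contains the socle. Otherwise $R$ is F-pure, and its test ideal is radical [FW89]. As the singularity is isolated, the test ideal is $\mathfrak m$. The tight closure of zero in $H^2_{\mathfrak m}(R)$ is then $k\eta$, and it is stable under $F$. This proves the claim.

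Let $\mathscr B$ be the sheaf of algebras on $U$ glued from polynomial rings $\mathscr O[s_i]$ by $s_i-s_l=\eta_{il}$, where $(\eta_{il})$ is a cocycle for $\eta$. Then $\operatorname{Sym}^q(M|_U)$ is the subsheaf $\mathscr B_{\le q}$ of polynomials of degree at most $q$.

Write $\eta_{il}^p-c\eta_{il}=\gamma_i-\gamma_l$. The polynomials $s_i^p-cs_i-\gamma_i$ glue to a section $P$ of $\mathscr B$. Division by $P$ decomposes $\mathscr B_{\le q}$ into copies of $\mathscr B_{\le p-1}\cong\mathscr B/(P)$ and one summand of rank less than $p$.

If the algebra $\mathscr B/(P)$ had a trivial summand, its unit map $\mathscr O\to\mathscr B/(P)$ would split. This is impossible, since the unit map factors through $M|_U$ and hence kills $\eta$. By the Krull–Schmidt theorem $a_q<p$ for all $q$, so $s_\sigma(R)=0$. □

### 4.2. Cones over elliptic curves

From now on $\operatorname{char}k=0$. Let $Q=\mathscr O^3/\mathscr O(-1)$ be the tautological quotient bundle on $\mathbb P^2$.

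**Proposition 4.2.** *If $R$ is the completed cone over a smooth plane cubic $C$, then $s_\sigma(R)=1/8$.*

*Proof:* The bundle $M|_U$ is the pull-back of $Q^\vee|_C$. The bundle $Q|_C$ is stable of rank two and odd degree. By Atiyah's results [Ati57], $\mathscr End(Q|_C)$ is the sum of the four $2$-torsion line bundles; see also [Cam16, Proposition 5.2.2 and Example 5.2.9].

Multiplication by $2$ on $C$ trivializes these line bundles. So the endomorphism algebra of $[2]^*(Q|_C)$ is the full matrix algebra, and $[2]^*(Q|_C)\cong L\oplus L$ with $L^2\cong[2]^*\mathscr O_C(1)$. The completed section ring of $L$ is a finite extension of $R$ that trivializes $M$. Lemma 4.1 therefore applies and gives $H\subset\mathrm{SL}_2(k)$.

The group $\operatorname{Pic}(C)/\langle\mathscr O_C(1)\rangle$ embeds in $\operatorname{Cl}(R)$. Hence $\operatorname{Sym}^2V$ is the sum of three distinct characters of order two with trivial product. The image of $H$ in $\mathrm{PGL}_2$ is thus $(\mathbb Z/2)^2$, and $H=Q_8$. □

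**Remark 4.3.** It follows that $a_4=2$, whereas [Cam16, Example 5.2.13] reports a computer calculation giving $0$ for some cubics. A kernel element of the kind sought there can be written down directly. Let $F$ define $C$, put $D=\sum X_i\,\partial/\partial Y_i$, and expand
$$F(Y+tX)=a+3bt+3ct^2+F(X)t^3.$$
Then $4ac-3b^2$ has bidegree $(2,4)$, and $D(4ac-3b^2)=4F(X)F(Y)$ vanishes modulo $F(X)$.

### 4.3. Proof of Theorem D

The listed rings have the stated signatures by Theorem A and Proposition 4.2; the only non-cyclic small group of order at most $11$ is $Q_8$.

Conversely, let $R$ be singular with $s_\sigma(R)>1/12$. Theorem B gives $d=2$, and Lemma 4.1 applies with $|H|\le11$. Such a group is abelian, dihedral, or $Q_8$. We treat these cases in turn.

**Lemma 4.4.** *If $H$ is abelian, of any order, then $R$ is rational with reduced fundamental cycle.*

*Proof:* Take an eigenbasis of $V$, and let $W_j\subset\mathfrak m_T$ be the $k$-span of the $j$-th column of $\Phi$. Each $W_j$ generates an $\mathfrak m_T$-primary ideal. The products $w_1\cdots w_r$ with $w_j\in W_j$ are invariant. They generate $\mathfrak m$, since their span contains the minors of $\Phi$.

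Choose general elements $f_j,g_j\in W_j$. On every branch of the curve $f_j=0$, each of $g_j$ and the $f_i$ with $i\neq j$ has finite order, minimal among the elements of its space. Indeed, the length of $T/(f_j,w)$ is upper semicontinuous in the pair $(f_j,w)$, so a general pair minimizes it. For fixed $f_j$ this length is a positive linear combination of the orders of $w$ on the branches, and these can be minimized simultaneously.

Put $f=f_1\cdots f_r$ and $\xi_j=fg_j/f_j$. These lie in $\mathfrak m$, and $f\notin\mathfrak m^2$ by generality. On a branch of $f_j=0$, the elements $f$ and $\xi_i$ with $i\ne j$ vanish, while $\xi_j$ has the least order of any element of $\mathfrak m$. Hence $f,\xi_1,\dots,\xi_r$ are linearly independent modulo $\mathfrak m^2$, and so they generate $\mathfrak m$.

For $i\neq j$ we have $\xi_i\xi_j\in f\mathfrak m$, and no $\xi_j$ is nilpotent modulo $f$. Therefore
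$$R/(f)=k[\![\xi_1,\dots,\xi_r]\!]/(\xi_i\xi_j:i\ne j),\qquad\mathfrak m^2=(f,\xi_1+\dots+\xi_r)\,\mathfrak m.$$
So $R$ has minimal multiplicity. By [Sal77], $\operatorname{gr}_{\mathfrak m}R$ is Cohen–Macaulay, and the initial form of $f$ is a non-zero-divisor. The quotient by it is $\operatorname{gr}(R/(f))$, which is reduced. Thus $\operatorname{gr}_{\mathfrak m}R$ is reduced.

A normal surface singularity with minimal multiplicity and reduced tangent cone is rational with reduced fundamental cycle [Kol85, Section 3.4]. □

*The abelian case.* By Lemma 4.4 and Theorem 2.2 we have $|\operatorname{Cl}(R)|\le11$. Add one vertex to the resolution tree and join it to each vertex $i$ by $c_i$ edges. By (2.1) and the matrix-tree theorem, $|\operatorname{Cl}(R)|$ is the number of spanning trees of the new graph.

A vertex of valence at least three in the resolution tree would be joined to the new vertex by three internally disjoint paths, of lengths $l_1,l_2,l_3\ge2$. This would give at least $l_1l_2+l_1l_3+l_2l_3\geq12$ spanning trees. So the resolution graph is a chain, and $R$ is a cyclic quotient singularity [Bri68] by a group of order $|\operatorname{Cl}(R)|\le 11$.

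*The non-abelian dihedral case.* Every representation of $H$ has an invariant non-degenerate symmetric form. For such a form on $V^*$, the products $\langle\varphi_i,\varphi_l\rangle$ lie in $\mathfrak m$. A product of two maximal minors of $\Phi$ is, up to a constant, an $r\times r$ determinant in these products. Hence $\mathfrak m^2\subset\mathfrak m^r$, and $r\le2$. But then $H\subset\mathrm{SO}(V)$ is abelian, so this case does not occur.

*The quaternion case.* Write $V=W\oplus V'$ with $W$ the irreducible two-dimensional representation. Both summands have trivial determinant. If $V'\ne0$, Laplace expansion of the minors of $\Phi$ gives $\mathfrak m\subset\mathfrak m^2$, which is absurd. So $r=2$ and $R$ is a hypersurface, say with
$$\operatorname{gr}_{\mathfrak m}R=k[X_1,X_2,X_3]/(F).$$
If $\deg F=2$, then $R$ is a Kleinian singularity with $|G|=8$ by Theorem C. Assume that $\deg F\ge3$.

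Choose a $Q_8$-invariant quartic form $\theta$ on $V^*$ with distinct roots, for example $u^4+v^4$ in the standard coordinates. Put
$$\Theta=\theta(Y_1\varphi_1+Y_2\varphi_2+Y_3\varphi_3)\in R[Y_1,Y_2,Y_3].$$
The relation $\sum x_i\varphi_i=0$ and the transformation rule for the discriminant of a binary quartic give
$$\sum_i x_i\frac{\partial\Theta}{\partial Y_i}=0,\qquad\operatorname{disc}(\Theta|_{Y_i=0})=\operatorname{disc}(\theta)\,x_i^{12}.\tag{4.1}$$

Let $a$ be the least $\mathfrak m$-adic order of a coefficient of $\Theta$. Lift the initial form of $\Theta$ to $\Theta_a\in k[X,Y]$, of bidegree $(a,4)$. The discriminant has degree six in the coefficients, and some $X_i$ is not nilpotent modulo $F$. So (4.1) gives $a\le2$.

The operator $D=\sum X_i\,\partial/\partial Y_i$ is the raising operator of an $\mathfrak{sl}_2$-action, in which bidegree $(a,4)$ has the negative weight $a-4$. Hence $D\Theta_a\neq0$. By (4.1), $F$ divides $D\Theta_a$, which has degree $a+1$ in $X$. We conclude that $a=2$ and $\deg F=3$, and that both identities (4.1) hold for $\Theta_2$ modulo $F$.

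Thus at every point $P$ of the cubic $C=\{F=0\}$, the form $\Theta_2(P,\cdot)$ is a quartic with distinct roots on the fibre $Q_P=k^3/P$.

Suppose that $C$ is singular. Then the normalization of a suitable reduced component is a map $\nu:\mathbb P^1\to\mathbb P^2$ of degree $1$ or $3$. The roots form an étale cover of $\mathbb P^1$, so they give four disjoint sections of the projectivization of $\nu^*Q$. Three disjoint sections force $\nu^*Q\cong L\oplus L$. This contradicts the fact that $\nu^*Q$ has odd degree.

So $C$ is smooth. The Jacobian ideal $J$ of $F$ then satisfies $(X)^4=(X)^2J$, so $F$ is $3$-determined by the finite determinacy theorem. Therefore $R\cong k[\![X_1,X_2,X_3]\!]/(F)$. □
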